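\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\cc}{\mathbb{C}}
\newcommand{\OW}{\mathrm{OW}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{fact}{Fact}

\begin{document}

\title{Orthogonal Waring decomposition and orbit closures\\ up to dimension thirteen}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Koiran asked for a description of the closure of the set of complex symmetric tensors of order 3 and size $n$ that have an orthogonal decomposition. We give explicit equations for this closure for all $n\leq 13$. For $n\leq 11$ it consists exactly of the tensors whose slices commute. This statement was known to be true for $n\leq 3$ and false for $n\geq 12$, so our result settles a question of Biaggi, Draisma and Seynnaeve. For $n=12$ and $n=13$ one must add a family of equations of degree 10 and 11 respectively.

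We also show that approximate simultaneous diagonalizability of certain bordered slices defines a variety of the correct dimension for every $n$, and that this variety equals the closure if and only if $n\leq 13$. As a by-product we determine the nonsmoothable Gorenstein algebras of dimension 15.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper is about limits of orthogonally decomposable symmetric tensors. We work in $V=\cc^n$ with the bilinear form $\ip{a}{b}=\sum_i a_ib_i$. A symmetric tensor $T\in S^3V$ is also viewed as a trilinear form on $V$. In particular, the cube $v^3$ of a vector is the form $\ip{v}{a}\ip{v}{b}\ip{v}{c}$.

\begin{definition}
The set $\OW_n(\cc)$ consists of the tensors $\sum_{i=1}^n\alpha_ib_i^3$, where $\alpha_i\in\cc$ and $(b_1,\ldots,b_n)$ is an orthonormal basis. Its closure is denoted $Y_n$. The set of symmetric tensors whose slices pairwise commute is denoted $X_n$.
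\end{definition}

The Euclidean and Zariski closures agree here, since $\OW_n(\cc)$ is constructible. Koiran~\cite{K} proved that $T\in\OW_n(\cc)$ if and only if the slices of $T$ commute and are diagonalizable. Hence $Y_n\subseteq X_n$. The determination of the closure is the main problem left open in his paper.

\subsection{Results and methods}

As in~\cite{BDHR}, a tensor $T$ defines a product on $V$ by $\ip{ab}{c}=T(a,b,c)$. Multiplication by $a$ is the matrix $L_a=\sum_ka_kS_k$, where $S_1,\ldots,S_n$ are the slices. We denote by $I$ the $\mathrm{SL}_6$-invariant of degree 10 of cubic forms in six variables, and by $dI_F$ its differential at $F$. A formula for $I$ is given in Section~\ref{sec:inv}.

\begin{theorem}\label{main}
Let $T$ be a complex symmetric tensor of order 3 and size $n$.
\begin{itemize}
\item[(i)] For $n\leq 11$, $T\in Y_n$ if and only if the slices of $T$ commute.
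\item[(ii)] For $n=12$, $T\in Y_n$ if and only if the slices commute and $I(T|_E)=0$ for every totally isotropic subspace $E$ of dimension 6.
\item[(iii)] For $n=13$, $T\in Y_n$ if and only if the slices commute and
\begin{equation}\label{eq13}
dI_F(G_a)=\tr(L_a)\,I(F)
\end{equation}
for every totally isotropic subspace $E$ of dimension 6 and every $a\in E$. Here $F=T|_E$, and $G_a$ is the trilinear form $(b,c,d)\mapsto\ip{ab}{cd}$ on $E$.
\end{itemize}
\end{theorem}

Our second result concerns every $n$. A tuple of matrices is \emph{approximately simultaneously diagonalizable} (ASD) if it is a limit of simultaneously diagonalizable tuples. With $(e_k)$ the standard basis, define the \emph{bordered slices}
\[
\widehat S_k=\begin{pmatrix}0&0&0\\ e_k&S_k&0\\ 0&e_k^T&0\end{pmatrix}\in M_{n+2}(\cc).
\]

\begin{theorem}\label{asd}
For $n\geq 1$, let $\mathcal S_n$ be the set of symmetric tensors whose bordered slices are ASD. Then $Y_n\subseteq\mathcal S_n$, and every irreducible component of $\mathcal S_n$ has dimension $n(n+1)/2=\dim Y_n$. Moreover, $\mathcal S_n=Y_n$ if and only if $n\leq 13$.
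\end{theorem}

For comparison, $\dim X_n$ grows cubically with $n$~\cite{BDS}.

Following~\cite{K}, we approach $Y_n$ from below and from above. From below, we deform tensors with nilpotent slices, inside $X_n$, until they split into smaller tensors (Section~\ref{sec:below}). Only one explicit family is left over. From above, we use Gale duality to find equations of $Y_{12}$ and $Y_{13}$, and we show that they decide membership on that family (Section~\ref{sec:above}).

\subsection{Orbit closures and smoothable algebras}

Robeva~\cite{R} conjectured that the quadrics defining $X_n$ generate the ideal of $Y_n$, and verified this for $n\leq 3$. Koiran~\cite{K} derived necessary conditions for membership in $Y_n$ from the ASD property, and showed that they are not sufficient for $n\geq 21$.

The closest earlier work is that of Biaggi, Draisma and Seynnaeve~\cite{BDS}. They proved that $X_n\neq Y_n$ for $n\geq 12$, and asked for which $n$ equality holds. The cases $4\leq n\leq 11$ were left open, and Theorem~\ref{main}(i) settles them. They also proved that commutativity suffices for $n\leq 13$ when some $L_a$ is invertible. Finally, they attached to $T\in X_n$ a Gorenstein algebra $B(T)$ of dimension $n+2$, which is smoothable if $T\in Y_n$, and they raised the problem of the converse. By Theorem~\ref{asd} and Lemma~\ref{equiv}, the converse holds exactly for $n\leq 13$.

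Casnati, Jelisiejew and Notari~\cite{CJN} proved that Gorenstein algebras of dimension at most 14 are smoothable, except for some with Hilbert function $(1,6,6,1)$. Jelisiejew~\cite{J} showed that smoothability in this last case is governed by $I$, the equation of the Iliev--Ranestad divisor. We do not use these two results. Over $\cc$, our arguments give new proofs of them and extend the classification to dimension 15 (Corollary~\ref{fifteen}).

\subsection{Algorithmic issues}

To apply Theorem~\ref{main} one does not have to range over all subspaces $E$. First check that the slices commute, and compute their common kernel. If it contains no totally isotropic subspace of dimension 6, then $T\in Y_n$ by Theorem~\ref{below}. Otherwise pick one such subspace. Propositions~\ref{twelve} and~\ref{thirteen} then reduce the test to the evaluation of a single polynomial.

\subsection{Open problems}

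We do not obtain equations for $Y_n$ when $n\geq 14$, and we do not treat ordinary tensors. Our descriptions are set-theoretic, so Robeva's conjecture on the ideal of $Y_n$ is not settled here for $4\leq n\leq 11$. We also leave open, for $n\geq 12$, Koiran's question whether the ASD property of the unbordered slices implies membership in $Y_n$.

\section{Background}

\subsection{Tensors, slices and algebras}

The product defined by $T$ is commutative, and each $L_a$ is self-adjoint. The slices commute if and only if the product is associative, that is, if and only if $\ip{ab}{cd}$ is symmetric in its four arguments. The common kernel $\Ann(T)$ of the slices is the orthogonal of the span $V^2$ of all products. We call $T\in X_n$ \emph{nilpotent} if all the $L_a$ are nilpotent.

The variety $Y_n$ is irreducible, being the closure of an image of $\mathrm{SO}_n\times\cc^n$. When all $\alpha_i$ are nonzero, the vectors $b_i/\alpha_i$ are the primitive idempotents of $\sum\alpha_ib_i^3$. So this parametrization is generically finite and $\dim Y_n=n(n+1)/2$.

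\begin{remark}\label{forms}
In limiting arguments we may let the bilinear form vary. Indeed, if symmetric forms $\beta_t$ tend to a nondegenerate form $\beta$, there are isometries between $\beta_t$ and $\beta$ which tend to the identity.
\end{remark}

We say that $T$ \emph{splits}, and write $T=T'\oplus T''$, if $V$ is the orthogonal direct sum of nonzero subspaces $V',V''$ and $T=T'+T''$ with $T'\in S^3V'$, $T''\in S^3V''$. The next lemma is contained in~\cite[Section~3]{BDS}.

\begin{lemma}\label{split}
If $T\in X_n$ does not split, its algebra is either nilpotent, or unital and local. If $T'\in Y_{n'}$ and $T''\in Y_{n''}$, then $T'\oplus T''\in Y_{n'+n''}$. If $T'\oplus T''\in Y_{n'+n''}$ and the algebra of $T''$ is unital, then $T'\in Y_{n'}$.
\end{lemma}

\begin{proof}
A non-nilpotent algebra has an idempotent $f\neq 0$, and $V$ is the orthogonal sum of the ideals $fV$ and $\ker L_f$. This gives the first claim. The second is clear.

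For the third, let $f$ be the unit of $V''$, and let $T_j\to T'\oplus T''$ be orthogonally decomposable. Multiplication by $f$ for $T_j$ tends to the orthogonal projection onto $V''$. The sum $V_j'$ of its eigenspaces for eigenvalues of modulus less than $1/2$ therefore tends to $V'$. Since $V'_j$ is spanned by part of the orthonormal basis of $T_j$, the restriction of $T_j$ to $V'_j$ is orthogonally decomposable.
\end{proof}

\subsection{Bordering}

All algebras in this section are commutative, associative and finite-dimensional. A unital algebra is \emph{Gorenstein} if it has a linear form $\eta$ such that $\eta(uv)$ is nondegenerate. It is \emph{smoothable} if its multiplication table is a limit of tables of algebras isomorphic to $\cc^N$.

We recall the construction of~\cite{BDS}. Let $M=V\oplus\cc y$, and let $\eta$ be the coefficient of $y$. For $T\in X_n$, let $M(T)$ be $M$ with the product
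\[
a*b=ab+\ip{a}{b}y\quad(a,b\in V),\qquad y*M=0 .
\]
Adjoining a unit gives an algebra $B(T)=\cc1\oplus M(T)$, which is Gorenstein (put $\eta(1)=0$). Multiplication by $e_k$ on $B(T)$ has matrix $\widehat S_k$.

\begin{lemma}\label{unborder}
Let $*$ be an algebra structure on $M$ such that $\beta(u,v)=\eta(u*v)$ is degenerate on $M$ and nondegenerate on $V$. Then the radical of $\beta$ is spanned by a unique vector $y'\in y+V$. We have $y'*M=0$ and
\[
a*b=a\circ b+\beta(a,b)y'\qquad(a,b\in V),
\]
where $\circ$ is an associative product on $V$ and $\beta(a\circ b,c)$ is symmetric.

Consequently, every Gorenstein algebra of dimension $N$ other than $\cc^N$ is isomorphic to $B(T)$ for some $T\in X_{N-2}$.
\end{lemma}

\begin{proof}
The radical is a nonzero ideal which meets the hyperplane $V$ trivially. So it equals $\cc y'$ with $\eta(y')=1$, and $y'*M\subseteq\cc y'\cap\ker\eta=0$. Take for $\circ$ the product of $M/\cc y'\cong V$. Then $\beta(a\circ b,c)=\eta(a*b*c)$.

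For the last claim, let $M$ be the maximal ideal attached to a local factor of dimension at least 2. Its orthogonal for $\eta(uv)$ is its annihilator. This is a line $\cc y\subseteq M$, and $\eta(y)\neq 0$ by nondegeneracy. Apply the first part with $V=M\cap\ker\eta$.
\end{proof}

Let $\mathcal A$ be the closure of the set of algebra structures on $M$ isomorphic to $\cc^{n+1}$. It is the closure of a $\mathrm{GL}(M)$-orbit with finite stabilizer, hence irreducible of dimension $(n+1)^2$.

\begin{lemma}\label{equiv}
For $n\geq1$ and $T\in X_n$ the following are equivalent: (a) the bordered slices are ASD; (b) $M(T)\in\mathcal A$; (c) $B(T)$ is smoothable. They hold if $T\in Y_n$.
\end{lemma}

\begin{proof}
Clearly (b) implies (c), and (c) implies (a). Assume (a), and let simultaneously diagonalizable tuples $(A_k)$ tend to $(\widehat S_k)$. The polynomial $\det(\sum x_kA_k)$ tends to 0. It is the product of the linear forms given by the joint eigenvalues, so one joint eigenvalue tends to 0. After subtracting scalar matrices we may assume that it equals 0. Then the $A_k$ lie in a matrix algebra isomorphic to $\cc^{n+1}$.

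The space $V$ generates $M(T)$, because $a*b-ab=\ip{a}{b}y$. So there are polynomials $f_0,\ldots,f_n$ without constant term such that the $f_i(\widehat S)$ are the multiplications by $y,e_1,\ldots,e_n$. The $f_i(A)$ are eventually independent, hence a basis of the above algebra. Their structure constants tend to those of $M(T)$, which proves (b).

If $T=\sum\alpha_ib_i^3$ with all $\alpha_i\neq 0$, the vectors $\alpha_i^{-1}b_i+\alpha_i^{-2}y$ are orthogonal idempotents. So $M(T)\cong\cc^n\times\cc y$, which lies in $\mathcal A$ (deform $y^2=0$ to $y^2=ty$). Such tensors are dense in $Y_n$.
\end{proof}

\subsection{Quadratic forms and Gale duality}

We use Witt's theorem, according to which an injective linear map between subspaces of $V$ that preserves the form extends to an isometry of $V$. We also use that every totally isotropic subspace $U$ has an \emph{isotropic supplement}, that is, a totally isotropic subspace which is paired perfectly with $U$.

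Let $u_1,\ldots,u_r$ span $\cc^e$, and let $u$ be the $e\times r$ matrix with these columns. Put $k=r-e$. A \emph{Gale dual} of $u$ is a $k\times r$ matrix $p$ whose rows form a basis of the linear relations among the $u_i$; see~\cite{EP}. We denote its columns by $p_1,\ldots,p_r$. Every matrix close to $p$ is a Gale dual of a matrix close to $u$. If $R\subseteq\cc^r$ is the row space of $u$, then $R^\perp$ is the row space of $p$. Therefore
\begin{equation}\label{gale}
e-\rk\sum_iu_i^2=\dim(R\cap R^\perp)=k-\rk\sum_ip_i^2 .
\end{equation}

For $k\geq 1$ we call $p$ \emph{normalized} if $\det\binom{u}{x}=\det(px^T)$ for all $k\times r$ matrices $x$. Both sides are volume forms on $\cc^r/R$, so a normalized dual exists and is unique up to $\mathrm{SL}_k$. Its maximal minors are, up to sign, the complementary minors of $u$. For $A\in\mathrm{GL}_r$, a normalized dual of $uA$ is
\begin{equation}\label{change}
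g\,p\,(A^{-1})^T,\qquad\text{where }\det g=\det A .
\end{equation}

\subsection{Three facts from algebraic geometry}

\begin{fact}[Buchsbaum--Eisenbud~\cite{BE}]\label{BE}
In a regular local ring, an ideal of height 3 with Gorenstein quotient is generated by the Pfaffians of order $2k$ of a skew-symmetric matrix of size $2k+1$ with entries in the maximal ideal. Conversely, if the Pfaffians of such a matrix generate an ideal of height at least 3, then the height is 3 and the quotient is Cohen--Macaulay.
\end{fact}

\begin{fact}[Alexander--Hirschowitz~\cite{AH}]\label{AH}
The closure of the set of sums of $r$ cubes in $S^3\cc^e$ has dimension $\min\{re,\binom{e+2}{3}\}$, unless $(e,r)=(5,7)$.
\end{fact}

\begin{fact}[Euler--Jacobi formula, see {\cite[Chapter~5]{GH}}]\label{EJ}
Let $Q_1,\ldots,Q_4$ be quadrics, viewed as bilinear forms on $\cc^5$, which meet transversally in 16 points $[p]$ of $\mathbb P^4$. At these points define $\Delta(p)\neq0$ by
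\[
\det\big(Q_i(p,z_l)\big)_{i,l}=\Delta(p)\det(p,z_1,\ldots,z_4)\quad\text{for all }z_1,\ldots,z_4.
\]
Then $\sum_{[p]}G(p)/\Delta(p)=0$ for every cubic form $G$.
\end{fact}

\section{Closure properties from below}\label{sec:below}

Let $Z_n$ be the set of $T\in X_n$ such that $\Ann(T)$ contains a totally isotropic subspace of dimension 6. It is closed, since these subspaces form a projective variety. It is empty for $n\leq 11$, so the following theorem contains Theorem~\ref{main}(i).

\begin{theorem}\label{below}
For $n\leq 13$ we have $X_n=Y_n\cup Z_n$.
\end{theorem}

The difficulty lies with nilpotent tensors. We treat three kinds of them in turn.

\subsection{Tensors with a small annihilator}

It is classical that Pfaffian ideals can be smoothed by perturbing the matrix~\cite{Kl}. Here we need a perturbation that keeps a double point.

\begin{proposition}\label{small}
Let $n\geq 1$, and let $T\in X_n$ be nilpotent with $\dim\Ann(T)\leq 3$. Then $T$ is a limit of non-nilpotent tensors of $X_n$.
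\end{proposition}

\begin{proof}
A complement of $V^2$ has dimension at most 3 and generates the nilpotent algebra $V$. It also generates $M(T)$, since $u*a=\ip{u}{a}y$ for $u\in\Ann(T)$. Hence $B(T)=R/\mathfrak a$, where $R=\cc\{x_1,x_2,x_3\}$ is the ring of convergent power series. Let $\mathfrak n$ be its maximal ideal. By Fact~\ref{BE}, $\mathfrak a$ is the Pfaffian ideal of a matrix $A$ of size $2k+1$ with entries in $\mathfrak n$. Write $A=(A_{ij})_{i,j=1,2}$ in blocks, with $A_{22}$ of size 3.

We may assume that the entries of $A_{22}$ lie in $\mathfrak d=(x_1,x_2,x_3^2)$. For $k=1$, their linear parts are dependent because $\mathfrak a\neq\mathfrak n$, and we change coordinates. For $k\geq 2$, the alternating form $(\partial A/\partial x_3)(0)$ vanishes on a subspace of dimension $k+1\geq 3$, and we apply a constant congruence.

Let $C_1$ be a constant invertible skew-symmetric matrix of size $2k-2$. Let $C_2$ be the skew-symmetric matrix of size 3 with entries $x_1,x_2,x_3^2$. Let $\mathfrak a_t$ be the Pfaffian ideal of $A+t\operatorname{diag}(C_1,C_2)$. For $t\neq 0$ and $s=1/t$, it is generated by the three entries of the rescaled Schur complement
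\[
C_2+sA_{22}-s^2A_{21}(C_1+sA_{11})^{-1}A_{12}.
\]
These entries lie in $\mathfrak d$, since $\mathfrak n^2\subseteq\mathfrak d$. Their classes in $\mathfrak d/\mathfrak n\mathfrak d$ are polynomial in $s$ and form a basis for $s=0$. By Nakayama's lemma, $\mathfrak a_t=\mathfrak d$ for all but finitely many $t$.

Now treat $t$ as a variable, and let $\mathcal B$ be the quotient of $\cc\{x_1,x_2,x_3,t\}$ by the Pfaffians. Since $\mathcal B/t\mathcal B=B(T)$ is finite-dimensional, Fact~\ref{BE} shows that $\mathcal B$ is Cohen--Macaulay of dimension 1 with parameter $t$. So $\mathcal B$ is a free $\cc\{t\}$-module of rank $n+2$. Evaluation at $x=0$ is a homomorphism $\mathcal B\to\cc\{t\}$. Lifting a basis of $M(T)$ to its kernel, we get products $*_t$ on $M$ that tend to that of $M(T)$.

For small $t\neq 0$, the local factor of $\cc1\oplus(M,*_t)$ at the maximal ideal $M$ is $R/\mathfrak d$, of dimension $2<n+2$. Hence $(M,*_t)$ has both a nonzero annihilator and a nonzero idempotent. By the first property, Lemma~\ref{unborder} applies, and with Remark~\ref{forms} it gives tensors $T_t\to T$ in $X_n$. By the second, they are not nilpotent.
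\end{proof}

\subsection{Tensors supported on an isotropic subspace}

In this section $n=2e$, and $U\subseteq V$ is totally isotropic of dimension $e$.

\begin{lemma}\label{iso}
Let $u_1,\ldots,u_r$ span $U$, with Gale dual $p_1,\ldots,p_r$. If $\sum c_ip_i^2=0$ with all $c_i\neq 0$, then $\sum u_i^3\in Y_n$.
\end{lemma}

\begin{proof}
Replace $u_i$ by $u_i/\sqrt{c_i}$. The tensor takes the form $\sum\alpha_iu_i^3$, and now $\sum p_i^2=0$. By~\eqref{gale}, $\sum u_i^2$ has rank $n-r$. So there are $u_{r+1},\ldots,u_n\in U$ with $\sum_{i=1}^nu_i^2=0$.

Let $E$ be an isotropic supplement of $U$. The map $a\mapsto(\ip{u_i}{a})_{i\leq n}$ embeds $E$ isometrically in $\cc^n$. By Witt's theorem there is an orthonormal basis $(b_i)$ with $\ip{b_i}{a}=\ip{u_i}{a}$ for all $a\in E$. Thus $b_i=u_i+a_i$ with $a_i\in E$. For $s\neq 0$ the vectors $s^{-1}u_i+sa_i$ also form an orthonormal basis. Hence $\sum_{i\leq r}\alpha_i(u_i+s^2a_i)^3\in\OW_n(\cc)$, and we let $s\to 0$.
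\end{proof}

\begin{proposition}\label{fourfive}
If $e=4$ or $e=5$, then $S^3U\subseteq Y_n$.
\end{proposition}

\begin{proof}
By Fact~\ref{AH}, a general element of $S^3U$ is a sum of $r$ general cubes, with $r=5$ and $r=8$ respectively. The Gale dual consists of $r$ general vectors of $\cc^k$, with $k=1$ and $k=3$ respectively. Any $\binom{k+1}{2}$ of their squares form a basis of $S^2\cc^k$, and $r>\binom{k+1}{2}$. So a general relation among the squares has no zero coefficient, and Lemma~\ref{iso} applies.
\end{proof}

\subsection{Deforming the core of a tensor}

In the remaining cases we keep the annihilator fixed. Let $E$ be a vector space, and let $\mm$ be the ideal generated by $E$ in the polynomial ring $\operatorname{Sym}E$. Let $W\neq 0$ be a space with a nondegenerate symmetric bilinear form.

\begin{definition}
A \emph{core} on $(E,W)$ consists of a symmetric bilinear map $q:E\times E\to W$ and of operators $N_a$ on $W$, linear in $a\in E$, such that:
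\begin{itemize}
\item[(C1)] the $N_a$ are self-adjoint and commute;
\item[(C2)] $N_aq(b,c)$ and $\ip{q(a,b)}{q(c,d)}$ are symmetric in their arguments;
\item[(C3)] the linear map $\pi:\mm^2\to W$ with $\pi(a_1\cdots a_r)=N_{a_1}\cdots N_{a_{r-2}}q(a_{r-1},a_r)$ is onto.
\end{itemize}
The core is \emph{nilpotent} if all the $N_a$ are nilpotent.
\end{definition}

The map $\pi$ is well defined by (C1) and (C2), and (C3) is an open condition. There is a linear form $\phi$ on $\mm^4$ such that
\begin{equation}\label{phi}
\ip{\pi(f)}{\pi(g)}=\phi(fg)\qquad(f,g\in\mm^2).
\end{equation}
Indeed, for $f=a_1\cdots a_k$ and $g=a_{k+1}\cdots a_r$, the left side equals both $\ip{\pi(a_1\cdots a_{r-2})}{q(a_{r-1},a_r)}$ and $\ip{q(a_1,a_2)}{\pi(a_3\cdots a_r)}$. So it does not depend on $k$, and it is symmetric in all the $a_i$ when $r\geq 5$. For $r=4$ symmetry is part of (C2).

Let $T\in X_n$ be nilpotent, and suppose that $U=\Ann(T)$ is totally isotropic of dimension less than $n/2$. Let $E$ be an isotropic supplement of $U$, and put $W=(E\oplus U)^\perp\cong V^2/U$. Let $q(a,b)$ be the class of $ab$ in $V^2/U$, and let $N_a$ be induced by $L_a$. Since $E$ generates $V$, this is a nilpotent core. We call it the core of $T$.

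\begin{lemma}\label{lift}
If the core of $T$ is a limit of non-nilpotent cores, then $T$ is a limit of non-nilpotent tensors of $X_n$.
\end{lemma}

\begin{proof}
Take any core on $(E,W)$. Extend its form $\phi$ to $\mm^3$ by $\phi(abc)=T(a,b,c)$ for $a,b,c\in E$. Let $\rho=\mathrm{id}\oplus\pi$, a surjection from $\mm=E\oplus\mm^2$ onto $E\oplus W$. Define a symmetric tensor $T'$ by
\[
T'(U,\cdot,\cdot)=0,\qquad T'(\rho f,\rho g,\rho h)=\phi(fgh)\quad(f,g,h\in\mm).
\]
It is well defined by~\eqref{phi}. For $T'$, the product of $\rho f$ and $\rho g$ lies in $U^\perp=W\oplus U$ and has $W$-component $\pi(fg)$. The inner product of two such products is $\phi(fgf'g')$, which is symmetric. Hence $T'\in X_n$.

Multiplication by $a\in E$ induces $N_a$ on $U^\perp/U$, so $T'$ is not nilpotent if the core is not. The tensor $T'$ depends continuously on the core, because monomials that $\pi$ maps to a basis of $W$ keep this property for nearby cores. Finally, the core of $T$ gives back $T'=T$.
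\end{proof}

The next lemma is a variant of the flat extension argument of Curto and Fialkow~\cite{CF}.

\begin{lemma}\label{flat}
If $\pi(x\mm)=W$ for some $x\in E$, the core is a limit of non-nilpotent cores.
\end{lemma}

\begin{proof}
For $a\in E$ define $H_a$ by $H_a\pi(xf)=\pi(af)$, where $f\in\mm$. The identity
\[
\ip{\pi(af)}{\pi(xg)}=\phi(axfg)=\ip{\pi(xf)}{\pi(ag)}
\]
shows that $H_a$ is well defined and self-adjoint. It commutes with the $N_b$ by definition. It commutes with $H_b$, because $\ip{H_a\pi(xf)}{H_b\pi(xg)}=\phi(abfg)$ is symmetric in $a,b$. Moreover $H_aq(b,c)=H_aH_bH_c\pi(x^2)$ is symmetric in $a,b,c$. So $(q,N+tH)$ is a core for small $t$. Since $H_x$ is the identity, it is not nilpotent for small $t\neq 0$.
\end{proof}

\begin{proposition}\label{core}
Suppose that $\dim W\leq 3$, or that $\dim W\leq 5$ and $\dim E=4$. Then every core on $(E,W)$ is a limit of non-nilpotent cores.
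\end{proposition}

The choice of a vector of maximal rank in Step 2 below follows Moore's treatment of flat bilinear forms~\cite{M}. The argument of Step 3 is familiar from the study of Gorenstein ideals; see for instance~\cite{Bl}.

\begin{proof}
Suppose that some nonempty Euclidean open set $\Omega$ of cores contains only nilpotent ones. For a core in $\Omega$ put
\[
W_0=\bigcap_a\ker N_a,\qquad W_1=\sum_aN_aW=W_0^\perp .
\]
Then $W_0\neq 0$. Fix a core in $\Omega$ for which $\dim W_0$ is minimal. For $w\in W$, let $q_w$ be the bilinear form $\ip{w}{q(\cdot,\cdot)}$ on $E$. By (C3), the map $w\mapsto q_w$ is injective on $W_0$.

\smallskip\noindent\emph{Step 1: forms of rank one.}
We claim that if $w\in W_0$ and $q_w=\ell\otimes\ell\neq 0$, then $w\in W_1$. The operators $N_a+t\ell(a)\ip{w}{\cdot}w$, together with $q$, satisfy (C1) and (C2). So they form a core in $\Omega$ for small $t$. If $w\notin W_1$ and $t\neq 0$, their common kernel is $W_0\cap w^\perp$. This is a proper subspace of $W_0$, contradicting minimality.

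The space $W_0\cap W_1$ is totally isotropic, so its dimension is at most 2. The squares of three pairwise non-proportional linear forms are independent. Hence, up to scalars, at most two nonzero forms $\ell$ satisfy $\ell\otimes\ell=q_w$ with $w\in W_0$. We call them \emph{special}.

\smallskip\noindent\emph{Step 2: $\dim W_0\geq 4$.}
Let $\bar q$ be $q$ modulo $W_1$. It is nonzero by (C3). Choose a general $x\in E$, so that $\bar q(x,x)\neq 0$, no special form vanishes at $x$, and $\bar q(x,\cdot)$ has maximal rank $r$. Let $K$ be the kernel of $\bar q(x,\cdot)$, and put $P=q(x,E)+W_1$.

If $P=W$, then $\pi(x\mm)=W$ by Nakayama's lemma, and Lemma~\ref{flat} contradicts the choice of $\Omega$. So $P\neq W$, that is, $r<\dim W_0$. We also have $q(E,K)\subseteq P$. Otherwise $\bar q(x+ta,\cdot)$ would have rank greater than $r$ for some $a$ and small $t\neq 0$.

Take $0\neq w'\in P^\perp\subseteq W_0$. The form $q_{w'}$ is nonzero, and its kernel contains $K\oplus\cc x$. It does not have rank one, since no special form vanishes at $x$. Therefore
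\begin{equation}\label{ranks}
2\leq\rk q_{w'}\leq r-1\leq\dim W_0-2 .
\end{equation}
This is impossible if $\dim W\leq 3$. From now on $\dim E=4$.

\smallskip\noindent\emph{Step 3: the case $W_1=0$.}
Here $q:S^2E\to W$ is onto. View its kernel as a space of quadrics on $E^*$. A nonzero common zero $\ell$ would give $\ell\otimes\ell=q_w$ for some $w\neq 0$, contradicting Step 1. So the kernel contains a regular sequence of four quadrics. The quotient of $\operatorname{Sym}E$ by this sequence is Gorenstein with Hilbert function $(1,4,6,4,1)$. By~\eqref{phi}, $\phi$ induces a nonzero linear form on its part of degree 4. The pairing $\phi(fg)$ on $S^2E$ therefore has rank 6. But its rank is $\dim W\leq 5$.

\smallskip\noindent\emph{Step 4: the case $W_1\neq 0$, reduction to three variables.}
By~\eqref{ranks} we have $\dim W=5$, $\dim W_0=4$ and $r=3$. Thus $W_1=\cc w$, $K=\cc z$ and $P^\perp=\cc w'$. Being self-adjoint with image in $\cc w$, the operators have the form
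\begin{equation}\label{rankone}
N_a=\ell(a)\ip{w}{\cdot}w
\end{equation}
for a linear form $\ell\neq0$. Nilpotency gives $\ip{w}{w}=0$, so $w\in W_0$. By (C2), $q_w$ is a multiple of $\ell\otimes\ell$, and it is nonzero. Rescaling $w$ and $\ell$, we may assume $q_w=\ell\otimes\ell$. Since $\ell$ is special, we may also assume $\ell(x)=1$.

Write $q(x,z)=\gamma w$. Pairing with $w$ gives $\ell(z)=0$. The vector $q(z,a)-\gamma\ell(a)w$ is then orthogonal to $w$. It is also orthogonal to every $q(x,b)$, because
\[
\ip{q(z,a)}{q(x,b)}=\ip{q(z,x)}{q(a,b)}=\gamma\ell(a)\ell(b).
\]
So it equals $\mu(a)w'$ for a linear form $\mu$. By (C2), $\mu(a)q_{w'}(b,c)$ is symmetric in $a,b,c$. As $\rk q_{w'}\geq 2$, this forces $\mu=0$. Hence
\begin{equation}\label{subst}
q(z,a)=\gamma\ell(a)w=\gamma\pi(x^2a),\qquad N_z=0=\gamma N_x^2 .
\end{equation}

Let $E'$ be a complement of $\cc z$ containing $x$. Any core on $(E',W)$ extends to one on $(E,W)$, by composing its map $\pi$ with the substitution $z\mapsto\gamma x^2$. By~\eqref{subst}, our core restricts to a core on $(E',W)$ and is the extension of that restriction. It therefore suffices to approximate the restriction by non-nilpotent cores.

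\smallskip\noindent\emph{Step 5: three variables.}
Consider triples $(q,w,\ell)$ on $(E',W)$ close to ours, such that $\ip{q(a,b)}{q(c,d)}$ is symmetric and $q_w=\ell\otimes\ell$. Each of them defines a core by~\eqref{rankone}, which is not nilpotent if $\ip{w}{w}\neq 0$. We find such triples arbitrarily close to ours.

Suppose first that $q:S^2E'\to W$ is not onto, and take $w''\neq 0$ orthogonal to its image. By (C3), $\ip{w}{w''}\neq 0$. So we may replace $w$ by $w+tw''$.

Otherwise the kernel of $q$ is spanned by a conic $C$ with $C(\ell)=0$, and $W=S^2E'/\cc C$. Consider all triples $(\ell,C,\psi)$ where $\ell\neq 0$, $C\neq 0$, $C(\ell)=0$, and $\psi$ is a linear form on $S^4E'$ vanishing on $C\cdot S^2E'$. They form an irreducible variety, since $C$ and $\psi$ range successively over linear spaces of constant dimension. Take the open subset where $\psi(fg)$ is nondegenerate on $S^2E'/\cc C$. It contains our triple, with $\psi=\phi|_{S^4E'}$.

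On this subset, evaluation at $\ell$ is represented by a vector $w$, and $\ip{w}{w}$ is a regular function. It is not identically zero. Indeed, let $\psi$ be the sum of the evaluations at five distinct points of a smooth conic $C$, one of which is $\ell$. These evaluations are orthonormal coordinates on $S^2E'/\cc C$, so $\ip{w}{w}=1$. The triples with $\ip{w}{w}\neq 0$ are therefore dense. In view of Remark~\ref{forms}, this is the final contradiction.
\end{proof}

\subsection{Putting the cases together}

\begin{proof}[Proof of Theorem~\ref{below}]
We use induction on $n$, the cases $n\leq 1$ being trivial. Let $T\in X_n$ with $2\leq n\leq 13$.

Suppose that $T$ splits. By induction, either both summands lie in the corresponding $Y$, or one of them lies in the corresponding $Z$. So $T\in Y_n\cup Z_n$.

Suppose that the algebra $V$ is unital and local. It is Gorenstein for $\eta=\ip{1}{\cdot}$, so by Lemma~\ref{unborder} it is isomorphic to $B(T')$ with $T'\in X_{n-2}$. By induction $T'\in Y_{n-2}$, since $n-2\leq 11$. Hence $V$ is smoothable, by Lemma~\ref{equiv} or trivially if $n=2$. Let $\cdot_t$ be products isomorphic to $\cc^n$ tending to that of $V$. The forms $\eta(a\cdot_tb)$ tend to the given form. The primitive idempotents are an orthogonal basis for them, in which $\eta(a\cdot_tb\cdot_tc)$ is diagonal. So $T\in Y_n$ by Remark~\ref{forms}.

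By Lemma~\ref{split}, the closed set $Y_n\cup Z_n$ now contains all non-nilpotent tensors of $X_n$, and hence their limits. It remains to consider a nilpotent $T$ which does not split. Then $U=\Ann(T)$ is totally isotropic, because a non-isotropic vector of $U$ would split off. Put $e=\dim U$ and $m=n-2e$.
\begin{itemize}
\item If $e\geq 6$, then $T\in Z_n$.
\item If $e\leq 3$, apply Proposition~\ref{small}.
\item If $e\in\{4,5\}$ and $m=0$, then $T\in S^3(U^\perp)=S^3U$. Apply Proposition~\ref{fourfive}.
\item Otherwise $e=5$ and $1\leq m\leq 3$, or $e=4$ and $1\leq m\leq 5$. Apply Proposition~\ref{core} and Lemma~\ref{lift}.\qedhere
\end{itemize}
\end{proof}

\section{Closure properties from above}\label{sec:above}

\subsection{An invariant of cubics in six variables}\label{sec:inv}

Let $u_1,\ldots,u_{10}$ span $\cc^6$, with normalized Gale dual $p_1,\ldots,p_{10}\in\cc^4$. Using the monomial basis of $S^2\cc^4$, put
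\[
D(u_1,\ldots,u_{10})=\det(p_1^2,\ldots,p_{10}^2).
\]
This vanishes exactly when the $p_i$ lie on a quadric, so it is not identically zero. Acting on $p$ by $g\in\mathrm{GL}_4$ multiplies the determinant by $(\det g)^5$. By the first fundamental theorem of invariant theory, it is a form of degree 5 in the maximal minors of $p$. Hence $D$ is an $\mathrm{SL}_6$-invariant polynomial in $u$, which vanishes when the $u_i$ do not span.

By~\eqref{change}, multiplying one $u_i$ by $t$ multiplies $D$ by $t^5t^{-2}=t^3$, and exchanging two of the $u_i$ multiplies it by $(-1)^5(-1)=1$. If $u_1=u_2$, then $p_3,\ldots,p_{10}$ lie in a hyperplane, so their eight squares are dependent and $D=0$.

Thus $D$ is a symmetric multilinear form in $u_1^3,\ldots,u_{10}^3$ which vanishes when two of the $u_i$ coincide. Let $I$ be the associated form of degree 10 on $S^3\cc^6$, divided by $10!$. For any number of vectors we have
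\begin{equation}\label{I}
I\Big(\sum_i\alpha_iu_i^3\Big)=\sum_{|J|=10}\alpha^JD(u_J),
\end{equation}
where $\alpha^J=\prod_{i\in J}\alpha_i$ and $u_J=(u_i)_{i\in J}$. Since every cubic is a sum of cubes, it follows that
\begin{equation}\label{affine}
I(F+s\ell^3)=I(F)+s\,dI_F(\ell^3).
\end{equation}
On an arbitrary space of dimension 6, $I$ is defined up to a nonzero factor, which plays no role. By~\cite{J} there is only one invariant of degree 10 up to scale, so $I$ is the invariant considered there.

The polynomial $I$ is irreducible. Indeed, by~\eqref{I} it vanishes on the irreducible variety $\sigma_9$, the closure of the set of sums of nine cubes. So one of its irreducible factors does. By polarization, no nonzero form of degree at most 9 vanishes on $\sigma_9$.

\subsection{Equations for the closure}

\begin{lemma}\label{ten}
If $v_1,\ldots,v_{10}\in\cc^6$ and $\rk\sum v_j^2\leq 2$, then $D(v_1,\ldots,v_{10})=0$.
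\end{lemma}

\begin{proof}
We may assume that the $v_j$ span. Then $\sum p_j^2=0$ by~\eqref{gale}.
\end{proof}

\begin{lemma}\label{eleven}
Let $v_1,\ldots,v_{11}\in\cc^6$ with $\rk\sum v_j^2\leq 2$. Let $D_j$ be the value of $D$ on the ten vectors other than $v_j$. Then $\sum_jD_jv_j=0$.
\end{lemma}

\begin{proof}
We may assume that the $v_j$ span. Let $p_1,\ldots,p_{11}\in\cc^5$ be a Gale dual. We must find a linear form $h$ with $D_j=h(p_j)$ for all $j$. By~\eqref{gale} there is a vector $p_{12}$ with $\sum_{j=1}^{12}p_j^2=0$.

The spanning 12-tuples with this property form a single $\mathrm O_{12}$-orbit, by Witt's theorem. The stabilizer contains a reflection, so the orbit is irreducible. By continuity we may therefore impose any nonempty Zariski open condition on the tuple. We require that $p_1^2,\ldots,p_{11}^2$ be independent, and that a basis $Q_1,\ldots,Q_4$ of the quadrics through $p_1,\ldots,p_{11}$ meet transversally in 16 points.

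To see that this can happen, take the 16 common zeros $(1,\epsilon)$, $\epsilon\in\{\pm1\}^4$, of the quadrics $x_i^2-x_0^2$. The relations among their squares have coefficients $\epsilon_1\epsilon_2\epsilon_3\epsilon_4\lambda(\epsilon)$, where $\lambda$ is any affine function. The function $\lambda=\sum\epsilon_i-2$ vanishes at exactly four of the points, and these are affinely independent. So the squares of the other twelve satisfy a unique relation, which has no zero coefficient. After rescaling, these twelve points are as required.

Now take $p$ normalized. We claim that for $j\leq 11$ and $z_1,\ldots,z_4\in\cc^5$,
\begin{equation}\label{theta}
\det(p_1^2,\ldots,p_{11}^2,p_jz_1,\ldots,p_jz_4)=\pm D_j\det(p_j,z_1,\ldots,z_4),
\end{equation}
with a sign independent of $j$. For $j=11$, act by $\mathrm{SL}_5$ to get $p_{11}=e_5$. Deleting the last row and column of $p$ then gives a normalized dual of $v_1,\ldots,v_{10}$. It suffices to check~\eqref{theta} for $z_l=e_l$, where it is the definition of $D_{11}$. For another $j$, exchange $v_j$ and $v_{11}$ and use~\eqref{change} with $\det g=-1$, replacing $z_l$ by $gz_l$. The left side is multiplied by $-(\det g)^6=-1$, and the determinant on the right by $\det g=-1$. This proves the claim.

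The quadrics $Q_i$ identify $S^2\cc^5/\operatorname{span}(p_1^2,\ldots,p_{11}^2)$ with $\cc^4$. So the left side of~\eqref{theta} is a fixed nonzero multiple of $\det(Q_i(p_j,z_l))$. In the notation of Fact~\ref{EJ}, $D_j$ is therefore a fixed multiple of $\Delta(p_j)$.

The vectors $p_1,\ldots,p_{12}$ give twelve distinct points among the 16. Let $h$ be a nonzero linear form vanishing at the other four. Fact~\ref{EJ}, applied to $h$ times an arbitrary quadric, gives
\[
\sum_{j=1}^{12}\frac{h(p_j)}{\Delta(p_j)}\,p_j^2=0 .
\]
Up to scale, the only relation among these squares is $\sum p_j^2=0$. So $h(p_j)=\kappa\Delta(p_j)$ for all $j$, and $\kappa\neq 0$ because the $p_j$ span. A multiple of $h$ is the required form.
\end{proof}

\begin{proposition}\label{necessary}
The conditions of Theorem~\ref{main}(ii) and (iii) hold on $Y_{12}$ and $Y_{13}$ respectively.
\end{proposition}

\begin{proof}
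The conditions are closed, so we may take $T=\sum\alpha_ib_i^3$ with $(b_i)$ orthonormal. Let $v_i\in E^*$ be the restriction of $\ip{b_i}{\cdot}$ to $E$. Then $F=T|_E=\sum\alpha_iv_i^3$. Since $E$ is totally isotropic, $\sum_{i=1}^nv_i^2=0$. Hence the sum of any $n-2$ of the $v_i^2$ has rank at most 2. For $n=12$, Lemma~\ref{ten} and~\eqref{I} give $I(F)=0$.

For $n=13$ we have $\tr L_a=\sum\alpha_iv_i(a)$ and $G_a=\sum\alpha_i^2v_i(a)v_i^3$. Differentiating~\eqref{I} gives
\[
dI_F(G_a)=\sum_{|J|=10}\alpha^JD(v_J)\sum_{i\in J}\alpha_iv_i(a).
\]
Therefore
\[
\tr(L_a)I(F)-dI_F(G_a)=\sum_{|J|=11}\alpha^J\sum_{i\in J}D(v_{J\setminus\{i\}})\,v_i(a),
\]
and each inner sum vanishes by Lemma~\ref{eleven}.
\end{proof}

\subsection{Sufficiency in dimensions 12 and 13}

Let $U$ be totally isotropic of dimension 6. For $n=12$, the tensors of $X_n$ whose annihilator contains $U$ are the elements of $S^3U$.

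\begin{proposition}\label{twelve}
Let $n=12$ and $F\in S^3U$. Then $F\in Y_{12}$ if and only if $I(F)=0$.
\end{proposition}

\begin{proof}
Let $\Sigma=Y_{12}\cap S^3U$. If $E$ is an isotropic supplement of $U$, then $U\cong E^*$ and $F|_E$ is identified with $F$. So by Proposition~\ref{necessary}, $\Sigma$ lies in the irreducible hypersurface $\{I=0\}$, which has dimension 55. It remains to show that $\dim\Sigma\geq 55$.

We claim that $\sum_{i=1}^{10}u_i^3\in\Sigma$ whenever $D(u_1,\ldots,u_{10})=0$. The non-spanning tuples have codimension 5, so we may assume that the $u_i$ span $U$. Their Gale dual lies on a quadric. Perturbing the quadric and the points, we may assume that it consists of ten general points of a nondegenerate quadric. Any nine of their squares are then independent, so the relation among all ten has no zero coefficient. The claim follows from Lemma~\ref{iso}.

In particular $\Sigma$ contains $\sigma_9$, which has dimension 54 by Fact~\ref{AH}. Suppose that $\dim\Sigma=54$. Then the tangent space of $\Sigma$ at a general point $F=\sum_{i\leq 9}u_i^3$ of $\sigma_9$ has dimension 54. By the claim, it contains $u^3$ for every zero $u$ of the nonzero cubic $C(u)=D(u_1,\ldots,u_9,u)$.

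Differentiating the identity $D(u,u_2,\ldots,u_9,u)=0$ and using the symmetry of $D$ shows that $C$ is singular at $u_1$. The same holds at each $u_i$, and these vectors span $U$. A cubic with a repeated factor is singular only along a hyperplane, so $C$ is squarefree. Thus every cubic vanishing on its zeros is a multiple of $C$. The cubes of these zeros therefore span a space of dimension 55, a contradiction.
\end{proof}

Now let $n=13$, and write $U^\perp=U\oplus\cc w$ with $\ip{w}{w}=1$. If $U\subseteq\Ann(T)$, then $T\in S^3(U^\perp)$ and $\ip{ab}{cd}=T(a,b,w)T(c,d,w)$. This is symmetric if and only if $T(\cdot,\cdot,w)$ has rank at most one, that is, equals $(\ell+\gamma w)^2$ with $\ell\in U$ and $\gamma\in\cc$. So the tensors of $X_{13}$ whose annihilator contains $U$ are exactly the
\begin{equation}\label{normal}
T=F+3\ell^2w+3\gamma\ell w^2+\gamma^2w^3,\qquad F\in S^3U,\ \ell\in U,\ \gamma\in\cc .
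\end{equation}

\begin{proposition}\label{thirteen}
For the tensor~\eqref{normal} the following are equivalent: (a) $T\in Y_{13}$; (b) $T$ satisfies all the equations~\eqref{eq13}; (c) $\gamma I(F)=dI_F(\ell^3)$.
\end{proposition}

\begin{proof}
Proposition~\ref{necessary} shows that (a) implies (b).

Suppose for the moment that $\gamma\neq 0$. The vector $v=\ell+\gamma w$ is non-isotropic, and
\begin{equation}\label{splitting}
T=F'\oplus\gamma^{-1}v^3,\qquad F'=F-\gamma^{-1}\ell^3\in S^3U\subseteq S^3(v^\perp).
\end{equation}
By~\eqref{affine}, condition (c) says that $I(F')=0$. In that case $T\in Y_{13}$ by Proposition~\ref{twelve} and Lemma~\ref{split}. Since cubes span $S^3U$, the polynomial $\gamma I(F)-dI_F(\ell^3)$ in $(F,\ell,\gamma)$ is not divisible by $\gamma$. So its zeros with $\gamma\neq 0$ are dense among all its zeros. Hence (c) implies (a) for every $\gamma$.

Assume (b), and let $E$ be an isotropic supplement of $U$ in $w^\perp$. Then $T|_E=F$, $G_a=\ip{\ell}{a}\ell^3$ and $\tr L_a=T(a,w,w)=\gamma\ip{\ell}{a}$. If $\ell\neq 0$, equation~\eqref{eq13} gives (c). If $\ell=0$ and $\gamma=0$, (c) is trivial. If $\ell=0$ and $\gamma\neq 0$, replace $w$ by $w+u$ with $0\neq u\in U$. This changes neither $v$, $\gamma$ nor $F'$, and it makes $\ell$ nonzero. So $I(F')=0$ by the first case, which is (c).
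\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The conditions are necessary by Proposition~\ref{necessary} and the inclusion $Y_n\subseteq X_n$. For sufficiency, Theorem~\ref{below} lets us assume $T\in Z_n$, so that $n\geq 12$. For $n=12$ we have $T\in S^3U$. Taking for $E$ an isotropic supplement of $U$ gives $I(T)=0$, and Proposition~\ref{twelve} applies. For $n=13$, apply Proposition~\ref{thirteen}.
\end{proof}

\section{The ASD property}

\begin{proof}[Proof of Theorem~\ref{asd}]
If the bordered slices are ASD, they commute, and so do their diagonal blocks $S_k$. Hence Lemma~\ref{equiv} gives
\[
Y_n\subseteq\mathcal S_n=\{T\in X_n: M(T)\in\mathcal A\}.
\]

Let $\mathcal R$ be the set of products in $\mathcal A$ for which $\beta(u,v)=\eta(u*v)$ is degenerate on $M$ and nondegenerate on $V$. It is cut out in an open subset of $\mathcal A$ by one determinant. This determinant is nonzero for a product isomorphic to $\cc^{n+1}$ with no primitive idempotent in $\ker\eta$. So $\mathcal R$ has pure dimension $(n+1)^2-1$.

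Lemma~\ref{unborder} maps $\mathcal R$ to the variety of pairs $(y',\beta|_V)$, where $y'\in y+V$ and $\beta|_V$ is a nondegenerate symmetric form. That variety has dimension $n+n(n+1)/2$. The stabilizer of $\eta$ in $\mathrm{GL}(M)$ acts transitively on it, and the map is equivariant. The map is therefore a fibre bundle in the Euclidean topology. Its fibre over $(y,\ip{\cdot}{\cdot})$ is $\mathcal S_n$, which thus has pure dimension
\[
n^2+2n-n-\frac{n(n+1)}{2}=\frac{n(n+1)}{2}.
\]

The totally isotropic 6-spaces form a variety of dimension 15 in $\cc^{12}$ and of dimension 21 in $\cc^{13}$. So $\dim Z_{12}\leq 15+56<78$, and by~\eqref{normal}, $\dim Z_{13}\leq 21+56+7<91$. For $n\leq 13$, no component of $\mathcal S_n$ can therefore lie in $Z_n$. Theorem~\ref{below} gives $\mathcal S_n=Y_n$.

Now let $n=14$. Let $U$ be totally isotropic of dimension 7, and let $T\in S^3U$ be general. Then $B(T)$ is a local Gorenstein algebra with Hilbert function $(1,7,7,1)$. Bertone, Cioffi and Roggero~\cite{BCR} proved that every such algebra is smoothable, so $T\in\mathcal S_{14}$. Since $U=V^2$ is determined by $T$, these tensors form a set of dimension $21+84=105=\dim Y_{14}$. If they all belonged to the irreducible variety $Y_{14}$, they would be dense in it. This is impossible, because they are nilpotent. So one of them, say $T$, lies in $\mathcal S_{14}\setminus Y_{14}$.

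For $n>14$ take $T'=T\oplus\sum_{i>14}e_i^3$. The idempotents $e_i+y$ show that $B(T')\cong B(T)\times\cc^{n-14}$, so $T'\in\mathcal S_n$. By Lemma~\ref{split}, $T'\notin Y_n$.
\end{proof}

\begin{corollary}\label{fifteen}
A complex Gorenstein algebra of dimension 15 is nonsmoothable if and only if it is isomorphic to one of the following, where $F\in S^3U$, $\ell\in U$ and $\dim U=6$:
\begin{itemize}
\item[(i)] $B(F)\times\cc$, where $F$ is viewed in $X_{12}$ and $I(F)\neq 0$;
\item[(ii)] the local algebra $B(F+3\ell^2w)$, where $dI_F(\ell^3)\neq 0$.
\end{itemize}
Every algebra of type (ii) is a limit of algebras of type (i).
\end{corollary}

\begin{proof}
By Lemma~\ref{unborder}, Lemma~\ref{equiv} and Theorem~\ref{asd}, the nonsmoothable algebras are the $B(T)$ with $T\in X_{13}\setminus Y_{13}$. By Theorem~\ref{below} and Proposition~\ref{thirteen}, these $T$ are the tensors~\eqref{normal} with $\gamma I(F)\neq dI_F(\ell^3)$. In view of~\eqref{splitting}, the case $\gamma\neq 0$ gives type (i). The case $\gamma=0$ gives type (ii), and the last claim follows by varying $\gamma$.
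\end{proof}

\small
\begin{thebibliography}{99}

\bibitem{AH} J. Alexander and A. Hirschowitz. Polynomial interpolation in several variables. \emph{J. Algebraic Geom.} 4 (1995).

\bibitem{BCR} C. Bertone, F. Cioffi and M. Roggero. Smoothable Gorenstein points via marked schemes and double-generic initial ideals. \emph{Exp. Math.} 31 (2022). arXiv:1712.06392.

\bibitem{BDS} B. Biaggi, J. Draisma and T. Seynnaeve. On the quadratic equations for odeco tensors. \emph{Rend. Istit. Mat. Univ. Trieste} 54 (2022). arXiv:2206.01521.

\bibitem{Bl} G. Blekherman. Positive Gorenstein ideals. \emph{Proc. Amer. Math. Soc.} 143 (2015).

\bibitem{BDHR} A. Boralevi, J. Draisma, E. Horobe\c{t} and E. Robeva. Orthogonal and unitary tensor decomposition from an algebraic perspective. \emph{Israel J. Math.} 222 (2017).

\bibitem{BE} D. Buchsbaum and D. Eisenbud. Algebra structures for finite free resolutions, and some structure theorems for ideals of codimension 3. \emph{Amer. J. Math.} 99 (1977).

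\bibitem{CJN} G. Casnati, J. Jelisiejew and R. Notari. Irreducibility of the Gorenstein loci of Hilbert schemes via ray families. \emph{Algebra Number Theory} 9 (2015). arXiv:1405.7678.

\bibitem{CF} R. Curto and L. Fialkow. Solution of the truncated complex moment problem for flat data. \emph{Mem. Amer. Math. Soc.} 119 (1996).

\bibitem{EP} D. Eisenbud and S. Popescu. The projective geometry of the Gale transform. \emph{J. Algebra} 230 (2000).

\bibitem{GH} P. Griffiths and J. Harris. \emph{Principles of Algebraic Geometry}. Wiley, 1978.

\bibitem{J} J. Jelisiejew. VSPs of cubic fourfolds and the Gorenstein locus of the Hilbert scheme of 14 points on $\mathbb A^6$. \emph{Linear Algebra Appl.} 557 (2018). arXiv:1611.04345.

\bibitem{Kl} H. Kleppe. Deformation of schemes defined by vanishing of Pfaffians. \emph{J. Algebra} 53 (1978).

\bibitem{K} P. Koiran. Orthogonal tensor decomposition and orbit closures from a linear algebraic perspective. \emph{Linear Multilinear Algebra} 69 (2021). arXiv:1905.05094.

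\bibitem{M} J. D. Moore. Submanifolds of constant positive curvature I. \emph{Duke Math. J.} 44 (1977).

\bibitem{R} E. Robeva. Orthogonal decomposition of symmetric tensors. \emph{SIAM J. Matrix Anal. Appl.} 37 (2016). arXiv:1409.6685.

\end{thebibliography}

\end{document}
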